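# Complete Detection of Elliptic Lagrangian Coherent Structures in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm for the geodesic detection of elliptic Lagrangian coherent structures (LCSs) in two-dimensional unsteady flows, with a proof that it is complete. Its input is the Cauchy–Green tensor, sampled with errors on a grid of $N$ cells of size $h$. In $O(N\log^3N)$ operations, it captures to within $O(h)$ every closed $\lambda$-line that keeps a prescribed margin from degeneracy. This holds for all $\lambda$ at once, whatever the length or stability of the line. Conversely, every loop it returns stretches uniformly up to $O(h)$. No Poincaré section has to be placed and no singularity has to be located. A lower bound for incompressible flows shows that the number of samples is optimal up to a constant, and the operation count up to logarithms.

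## 1 Introduction

Lagrangian coherent structures (LCSs) are distinguished material lines around which tracer patterns form in unsteady flows [1]. Elliptic LCSs bound the vortices that carry fluid without filamentation. They have been used to track ocean eddies [2] and stratospheric vortices [3].

Haller and Beron-Vera [2] characterized elliptic LCSs as closed null-geodesics of a family of Lorentzian metrics. These curves, the closed $\lambda$-lines, are stretched by the same factor $\lambda$ at each of their points. Neither their position nor their value of $\lambda$ is known in advance. The main approaches to finding them are the following:

- *LCS Tool*, by Onu, Huhn and Haller [4], computes return maps on sections placed by the user, for a finite list of $\lambda$-values and up to a maximal orbit length.
- *Index methods* select candidate regions from the singularities of the strain tensor and shoot orbits there [5]. The implementation of Karrasch and Schilling [6] handles very large domains. The selection of regions is heuristic.
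- *The null-geodesic flow* of Serra and Haller [7] needs no sections. For each chosen $\lambda$, it provides a curve of initial conditions that meets every closed $\lambda$-line. It uses derivatives of the tensor, and in a computation both this curve and $\lambda$ must be sampled.
- *The level set method* of Hadjighasem and Haller [8] finds nearly uniformly stretching curves as local minimizers of an energy.

To our knowledge, none of these has been proved to find all closed $\lambda$-lines from finitely many samples. There are two obstacles. A whole vortex can fall between two sampled values of $\lambda$ (Section 4.2), and the error of a return map can grow exponentially with orbit length. Exhaustive shooting is also expensive: order $1/h$ seeds for each of order $1/h$ values of $\lambda$ take order $N^{3/2}$ steps per unit orbit length.

Here we remove both obstacles at nearly linear cost. We integrate short pieces of all $\lambda$-lines simultaneously by a multilevel scheme, and then join the pieces in directed graphs.

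Several ingredients are classical. Detecting recurrence through strongly connected components is standard in computational dynamics [9, 10]. Szymczak [11] used transition graphs on pieces of mesh edges for vector fields with a prescribed tolerance. The monotone dependence on $\lambda$ is that of Duff's rotated vector fields [12], applied to $\lambda$-lines in [2] and recently to combinatorial dynamics in [13]. Hierarchical composition of flow maps appears in [14, 15]. Our multilevel scheme is a nonlinear analogue of fast Radon transforms [16, 17], in which short segments need only a coarse resolution in direction. The new results are the error analysis of this scheme, the resulting guarantee for all elliptic LCSs, and its optimality.

## 2 Theory

Let $F$ be the flow map of a planar velocity field $\dot x=v(x,t)$ over a fixed time interval. We take initial positions in the square $D=[0,1]^2$. The Cauchy–Green tensor $C=\nabla F^T\nabla F$ has eigenvalues $0<\lambda_1\le\lambda_2$ and unit eigenvectors $\xi_1$ and $\xi_2=\Omega\xi_1$, where $\Omega$ is the counterclockwise rotation by a right angle.

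### 2.1 Elliptic LCSs

We work with the *level* $\mu=\lambda^2$. Where $\lambda_1<\mu<\lambda_2$, the unit vectors $\eta$ with $\langle\eta,C\eta\rangle=\mu$ form the two line fields

$$
\eta^\pm_\mu=\sqrt{\frac{\lambda_2-\mu}{\lambda_2-\lambda_1}}\;\xi_1\pm\sqrt{\frac{\mu-\lambda_1}{\lambda_2-\lambda_1}}\;\xi_2 . \tag{1}
$$

A *closed line* of level $\mu$ and sign $\pm$ is a closed orbit of $\eta_\mu^\pm$ in the interior of $D$. These are the elliptic LCSs of [2, 4].

We assume bounds $K$ and $M$, in the operator norm, such that

$$
\|C(x)-C(x')\|\le K|x-x'|,\qquad \|C(x)\|\le M,\qquad x,x'\in D. \tag{2}
$$

The *margin* of a curve at level $\mu$ is the minimum along it of

$$
m(x,\mu)=\min\{\mu-\lambda_1(x),\ \lambda_2(x)-\mu,\ K\operatorname{dist}(x,\partial D)\}.
$$

Every closed line has positive margin, by compactness.

An *$\varepsilon$-loop* of level $\mu$ and sign $\pm$ is a closed polygon with two properties:

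- At each point $x$ of each closed side, the side is parallel to $\eta^\pm_\nu(x)$ for some $\nu$ with $|\nu-\mu|\le\varepsilon$.
- At each corner, the polygon turns by less than a right angle.

The squared stretching factor of an $\varepsilon$-loop is thus within $\varepsilon$ of $\mu$ everywhere. For a fixed sign and point, the directions (1) lie in two opposite open quadrants of the eigenframe. The corner condition forbids a jump between these quadrants. An $\varepsilon$-loop therefore orients the fields (1) of its sign continuously along itself.

### 2.2 Detection with guarantees

The data are symmetric matrices at the vertices of a square grid with spacing $h$ and $N=h^{-2}$ cells. Each may differ from the true value of $C$ by up to $Kh$. The parameters are $K$, $M$ and a margin $0<\delta\le\frac12\min(K,M)$; no larger margin is possible. Arithmetic operations, comparisons, square roots, rounding and array access have unit cost. Throughout, $c$ denotes positive absolute constants, not always the same.

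**Theorem 1.** *There is an absolute constant $c_0>0$ with the following property. Assume (2) and $Kh\le c_0\delta$, and put $\kappa=M/\delta$ and $\varepsilon=cKh$. The algorithm of Table 1 returns a union $V$ of grid cells and a collection of strongly connected directed graphs, called components. Each component has a level and a sign. Each closed walk in a component encodes a closed polygon, which can be drawn in $O(L/h)$ operations if its length is $L$. Moreover:*

1. *(Completeness.) Every closed line of margin at least $\delta$ is within Hausdorff distance $ch$ of one of these polygons. The two have the same sign, and their levels differ by at most $Kh$.*
2. *(Soundness.) Each polygon is an $\varepsilon$-loop of margin at least $\delta/2$, with the level and sign of its component.*
3. *(Vortex regions.) The set $V$ contains every closed line of margin at least $\delta$, together with its interior. Every point of $\partial V$ is within $ch$ of one of the polygons.*
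4. *(Cost.) The components, one cycle from each, and $V$ are computed in $O(\kappa N\log^3N+\kappa^2N\log N)$ operations.*

No constant here depends on the length, number or Poincaré multipliers of the closed lines. The margin need not be tuned either. With $\delta=M/\log N$, the cost is $O(N\log^5N)$, and each closed line is captured on all sufficiently fine grids.

The next result passes from computed loops back to exact ones.

**Theorem 2.** *Assume (2), and let $p$ be an $\varepsilon$-loop of level $\mu$. All fields and closed lines below have the sign of $p$.*

*(a) Suppose that $p$ has length $L$ and margin at least $\delta/2$, and that $c\,\varepsilon e^{cKL/\delta}\le\delta$. Then through every point of $p$ passes an exact closed line whose level is within $\varepsilon$ of $\mu$. Its Hausdorff distance from $p$ is at most $c(\varepsilon/K)e^{cKL/\delta}$.*

*(b) Let two closed lines, of levels $\alpha<\mu-\varepsilon$ and $\beta>\mu+\varepsilon$, bound a closed annulus $S$. Suppose that the fields $\eta_\nu$, $\alpha\le\nu\le\beta$, are defined on $S$ and can be oriented continuously in $(x,\nu)$ so that both lines run counterclockwise. If $p$ meets $S$, then $p$ lies in the interior of $S$ and is not contractible in $S$.*

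Part (a) needs no hyperbolicity, and part (b) needs no bound on length. Finally, the cost cannot be substantially reduced.

**Theorem 3.** *There are absolute constants $K_0,M_0,\varepsilon_0>0$ such that the following holds for $K\ge K_0$, $M\ge M_0$, $\delta\le\frac12$, $0<\varepsilon\le\varepsilon_0$ and $\rho>0$. Consider a deterministic algorithm that evaluates $C$ exactly at adaptively chosen points and returns closed polygons with levels, in any encoding. Suppose that, for every smooth incompressible flow satisfying (2),*

- *each returned polygon is an $\varepsilon$-loop at its level, and*
- *each closed line of margin at least $\delta$ is within Hausdorff distance $\rho$ of a returned polygon.*

*Then for some such flow the algorithm makes at least $c(\rho+\varepsilon/K)^{-2}$ evaluations.*

At the accuracy of Theorem 1, this lower bound is a constant multiple of $N$.

## 3 Numerical methods

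We treat the sign $+$ and omit it from the notation. The other sign is handled by reflecting the plane.

In this section we divide $C$ by $\delta$ and measure length in units of $\delta/K$. Then $K=\delta=1$, $\|C\|\le\kappa$, and $D$ has side $\ell\ge2$. We write $h$ for the grid spacing in these units, so that $h\le c_0$ and $N=(\ell/h)^2$. We first fix a small absolute constant $R\le10^{-5}$, and then take $c_0\le R/10$ sufficiently small.

> 1. Interpolate the data, and cover the nondegenerate part of $(x,\mu)$-space by charts (Section 3.1).
> 2. In each chart, build the tables of Lemma 2 (Section 3.2).
> 3. For each level $\mu_j=jh\in[0,\kappa]$, build the graph $G_j$ from these tables (Section 3.3).
> 4. Return the strongly connected components of each $G_j$ that contain an edge, and one cycle from each.
> 5. Mark the grid cells near the edges of these components, and fill the holes to obtain $V$.
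>
> **Table 1.** Algorithm to compute all elliptic LCSs of a given margin.

### 3.1 Computing the direction fields from data

Let $B$ be a symmetric matrix with eigenvalues $-b_1<0<b_2$, and put

$$
w(B)=2\sqrt{b_1b_2},\qquad 2\min(b_1,b_2)\le w(B)\le b_1+b_2 .
$$

Up to sign, there is one unit vector $\eta(B)$ with $\langle\eta,B\eta\rangle=0$ and $\langle\Omega\eta,B\eta\rangle>0$. It satisfies $\langle\Omega\eta,B\eta\rangle=w/2$, and (1) reads $\eta_\mu=\eta(C-\mu I)$. Let $\varphi$ be its polar angle.

**Lemma 1.** *As functions of $B$,*

$$
d\varphi=-\frac{\langle\eta,dB\,\eta\rangle}{w},\qquad |d\log w|\le\frac{\|dB\|}{\min(b_1,b_2)} .
$$

*In particular, $\eta_\mu$ turns counterclockwise at the rate $\partial_\mu\varphi=1/w$.*

*Proof.* Differentiating $\langle\eta,B\eta\rangle=0$ gives $2\langle\Omega\eta,B\eta\rangle\,d\varphi+\langle\eta,dB\,\eta\rangle=0$. The second bound holds because each eigenvalue changes by at most $\|dB\|$. ∎

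Let $A$ be the bilinear interpolant of the data. Then $\|A-C\|\le3h$. The partial derivatives of $A$ have norm at most $3$, so $A$ is $5$-Lipschitz. Define $m_A$ like $m$, with the eigenvalues of $A$ in place of those of $C$.

To each $(z,\nu)\in R\mathbb Z^2\times R\mathbb Z$ with $z\in D$ and $m_A(z,\nu)\ge2/3$, attach the *box*

$$
Q=\{(x,\mu):\ |x-z|_\infty\le50R,\ |\mu-\nu|\le R\},
$$

and put $w_Q=w(A(z)-\nu I)$. Then $4/3\le w_Q\le2\kappa$.

On $Q$, both $A(x)-\mu I$ and $C(x)-\mu I$ are within $1/100$ of $A(z)-\nu I$, and $m\ge1/2$. By Lemma 1, on this ball of matrices $w$ stays within $2\%$ of $w_Q$, the angle $\varphi$ is $(2/w_Q)$-Lipschitz, and $\varphi$ varies by less than $0.02$.

A *heading* is one of the four unit vectors $u$ along the coordinate axes. A *chart* is a box together with a heading such that $|\langle\eta(A(z)-\nu I),u\rangle|\ge0.45$. In the coordinates $t=\langle x,u\rangle$ and $y=\langle x,\Omega u\rangle$, the orbits of $\eta(A-\mu I)$ solve

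$$
y'=f(t,y,\mu),\qquad |f|\le3,\qquad \partial_\mu f=\frac{1+f^2}{w(A-\mu I)} . \tag{3}
$$

By Lemma 1, both $f$ and $\partial_\mu f$ are $(c/w_Q)$-Lipschitz, with $c$ independent of $R$.

For the purpose of building tables, rescale $Q$ to the unit cube, using the same factor for $t$ and $y$. Extend $f$ in $y$ by repeated reflection, so that it has period $2$. The rescaling multiplies the Lipschitz constants by at most $100R$. We fix $R$ so small that, with $a=1/w_Q$,

$$
|f(t,y,\mu)-f(\tilde t,\tilde y,\tilde\mu)|\le a\,(|t-\tilde t|+|y-\tilde y|+|\mu-\tilde\mu|), \tag{4}
$$

$$
|\partial_\mu f(t,y,\mu)-\partial_\mu f(\tilde t,\tilde y,\mu)|\le a\,(|t-\tilde t|+|y-\tilde y|). \tag{5}
$$

### 3.2 Integrating all $\lambda$-lines at once

Integrating (3) separately for all initial values and levels would take order $h^{-3}$ steps. To save a factor of nearly $1/h$, we tabulate only the difference between the exact flow and an Euler step. Over a short interval this difference depends very weakly on $\mu$, so few levels have to be stored.

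**Lemma 2.** *Let $f:[0,1]\times(\mathbb R/2\mathbb Z)\times[0,1]\to[-3,3]$ satisfy (4) and (5) with $a\le1$, and be computable in $O(1)$ operations. Tables can be built in $O(h^{-2}\log^3(1/h))$ operations with the following properties.*

*(a) Given a query $(t_0,t_1,y_0,\mu)$ with $t_0<t_1$, the value at $t_1$ of the solution with $y(t_0)=y_0$ is obtained to within $30ah$ in $O(\log(1/h))$ operations.*

*(b) Given $q$ queries, a finite set within Hausdorff distance $ch$ of the union of their solution graphs is obtained in $O(q\log(1/h)+h^{-2}\log^3(1/h))$ operations.*

*Proof.* **The remainder.** For $J=[t,t+r]$, let $\Phi_J(y,\mu)$ be the exact flow across $J$, and put

$$
E_J(y,\mu)=\Phi_J(y,\mu)-y-rf(t,y,\mu)=\int_0^r\big[f(t+s,Y(s),\mu)-f(t,y,\mu)\big]\,ds,
$$

where $Y$ is the solution starting at $y$. By (4), $|E_J|\le2ar^2$. Changing $y$ by $\Delta y$ changes $Y(s)$ by at most $e^{as}|\Delta y|\le3|\Delta y|$. Hence $E_J$ is $4ar$-Lipschitz in $y$.

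Changing $\mu$ to $\tilde\mu$ gives a solution $\tilde Y$ with

$$
|Y(s)-\tilde Y(s)|\le(e^{as}-1)|\mu-\tilde\mu|\le2as|\mu-\tilde\mu| .
$$

The two integrands then differ by

$$
\big[f(t+s,Y,\mu)-f(t+s,\tilde Y,\mu)\big]+\int_{\tilde\mu}^{\mu}\big[\partial_\mu f(t+s,\tilde Y,\nu)-\partial_\mu f(t,y,\nu)\big]\,d\nu .
$$

By (4) and (5), this has modulus at most $(2+4)as|\mu-\tilde\mu|$. Therefore

$$
|E_J(y,\mu)-E_J(\tilde y,\tilde\mu)|\le4ar|y-\tilde y|+3ar^2|\mu-\tilde\mu| . \tag{6}
$$

**The tables.** Let $n$ be the least positive integer with $(n+1)2^{-n}\le h$, and put $\tau=2^{-n}$. For each dyadic interval $J$ of length $r\in[\tau,1]$, we store a number $\hat E_J$ at the nodes

$$
y\in\tau\mathbb Z,\qquad \mu\in(\tau/r)\mathbb Z\cap[0,1].
$$

For arbitrary $(y,\mu)$, define

$$
\hat\Phi_J(y,\mu)=y+rf(t,y,\mu)+\hat E_J(\text{nearest node}).
$$

By (6), moving to the nearest node changes $E_J$ by at most $4ar\tau$.

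For $r=\tau$ we store zeros. If $J$ is longer, with left and right halves $J'$ and $J''$, we store at each node

$$
\hat E_J(y,\mu)=\hat\Phi_{J''}\big(\hat\Phi_{J'}(y,\mu),\mu\big)-y-rf(t,y,\mu).
$$

Each entry costs $O(1)$ operations. Each length $r$ has $(1/r)(2/\tau)(r/\tau+1)\le4\tau^{-2}$ entries. Since $\tau^{-1}=O(h^{-1}\log(1/h))$, the total cost is as stated.

**The error.** Let $\Delta(r)$ be the supremum of $|\hat\Phi_J-\Phi_J|$ over all arguments and all dyadic $J$ of length $r$. Then $\Delta(\tau)\le2a\tau^2$. Since $\Phi_{J''}$ is $e^{r/2}$-Lipschitz in $y$,

$$
\Delta(r)\le(1+e^{r/2})\Delta(r/2)+4ar\tau,
\qquad\text{so}\qquad
\frac{\Delta(r)}{r}\le e^{r/2}\,\frac{\Delta(r/2)}{r/2}+4a\tau .
$$

The product of the factors $e^{r/2}$ over all dyadic $r\le1$ is at most $e$. Hence

$$
\Delta(r)\le4e\,ar(n+1)\tau\le11\,arh. \tag{7}
$$

For (a), split $[t_0,t_1]$ into $O(n)$ tabulated intervals and at most two pieces shorter than $\tau$. Apply $\hat\Phi_J$ on the former and an Euler step on the latter. The local errors sum to at most $11ah$, and the exact flow amplifies each by a factor of at most $e$. The total is less than $30ah$.

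For (b), attach to each table entry the exact solution over $J$ that starts from its node. An evaluation $\hat\Phi_J(y,\mu)$ reads an entry whose solution is within $3\tau$ of the solution from $(y,\mu)$.

Mark the entries read by the queries. Then, proceeding from long intervals to short ones, mark the two entries from which each marked entry was computed. Return the initial points of the marked entries of length $\tau$, together with the initial and computed final points of the queries. Each entry is processed at most once.

The first step displaces the graphs by at most $ch$, by the proof of (a). The passage from length $r$ to $r/2$ displaces them by at most $3\tau+3\Delta(r/2)$. By (7), these displacements sum to at most $ch$. The final graphs have diameter at most $4\tau$. ∎

We now undo the rescaling of the boxes. A query in a chart then has error at most $h/w_Q$.

### 3.3 Computing elliptic LCSs

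Call the lines $x_1\in R\mathbb Z$ and $x_2\in R\mathbb Z$ *coarse lines*. On each of them, place *sites* in $D$ with spacing $h/\kappa$. For $\mu_j=jh$, the graph $G_j$ is defined as follows.

- **Vertices** are the pairs $(x,v)$, where $x$ is a site with $m_A(x,\mu_j)\ge3/4$ and $v=\pm\eta(A(x)-\mu_jI)$.
- **Edges** from $(x,v)$ are generated by each heading $u$ with $\langle v,u\rangle\ge1/2$ and each coarse line $\Lambda\perp u$ lying ahead of $x$ at a distance in $[R,10R]$. Use Lemma 2(a) to compute the point $\hat z$ where the orbit from $(x,v)$ reaches $\Lambda$. Join $(x,v)$ to every vertex $(x',v')$ such that $x'$ is a site of $\Lambda$ and

$$
|x'-\hat z|\le\frac{c_1h}{w(A(x)-\mu_jI)},\qquad\langle v,v'\rangle>0. \tag{8}
$$

The absolute constant $c_1$ is fixed in the proof of completeness.

These queries are well defined. The lattice point $(z,\nu)$ nearest to $(x,\mu_j)$ has $m_A\ge3/4-5R\ge2/3$, and its box $Q$ forms a chart with $u$. The orbit moves at most $10R$ in $t$ and $30R$ in $y$, so it stays well inside $Q$. We use this chart for all estimates on the edge.

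To draw an edge, take the Euler polygon of (3) from $x$ to $\Lambda$, with $O(1/h)$ equal steps of size at most $h$. Add to its $y$-coordinate the affine function of $t$ that vanishes at the start and moves the endpoint to $x'$. A closed walk encodes the concatenation of these polygons.

**Proof of Theorem 1.**

*Soundness.* Along the Euler polygon, the slope differs from $f(t,y,\mu_j)$ by at most $ch/w_Q$. By Gronwall's inequality, the polygon is within $ch/w_Q$ of the exact solution of (3). Lemma 2(a) and (8) then bound the affine correction by $ch/w_Q$. It is spread over a distance of at least $R$, so its slope is also at most $ch/w_Q$.

Since $\|A-C\|\le3h$, the corrected polygon makes an angle of at most $ch/w_Q$ with the true field $\eta_{\mu_j}$ at every point. By Lemma 1, $\eta_\nu$ turns with $\nu$ at a rate of at least $1/(2w_Q)$ in $Q$. The polygon is therefore tangent to $\eta_\nu$ for some $\nu$ with $|\nu-\mu_j|\le ch$. The factor $w_Q$ cancels, which is why the accuracy does not depend on $\kappa$.

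The polygon stays in $Q$, where $m\ge1/2$. Its tangents, $v$ and $v'$ are all within $0.02$ of one another in angle. All corners of a closed walk, including those between edges, thus turn by less than a right angle. This proves statement 2.

*Completeness.* Let $\Gamma$ be a closed line of level $\mu$ and margin at least $1$, parametrized by arclength. Choose $j$ with $|\mu-\mu_j|\le h$. By Lemma 1, the tangent angle of $\Gamma$ is $\frac12$-Lipschitz. Hence $\Gamma$ has length at least $4\pi$, and we can cut it into an even number of equal arcs with length in $[2R,3R]$.

Select every second arc. For the $k$-th selected arc, choose a heading $u_k$ with $\langle\Gamma',u_k\rangle\ge1/\sqrt2$ at its start. Then $\langle\Gamma',u_k\rangle\ge0.7$ within arclength $12R$ of that point. The arc advances at least $1.4R$ along $u_k$, so it meets a coarse line $\Lambda_k\perp u_k$ at some point $p_k$.

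Let $x_k$ be the site of $\Lambda_k$ nearest to $p_k$. Then $|x_k-p_k|\le h/\kappa$ and $m_A(x_k,\mu_j)\ge1-5h\ge3/4$. Orienting the direction along $\Gamma$ gives a vertex $(x_k,v_k)$.

The arclength from $p_k$ to $p_{k+1}$ lies in $[2R,9R]$. Therefore $\Lambda_{k+1}$ lies ahead of $x_k$, along $u_{k+1}$, at a distance in $[R,10R]$. Also $\langle v_k,u_{k+1}\rangle\ge1/2$. The algorithm thus makes the query from $(x_k,v_k)$ to $\Lambda_{k+1}$.

In the chart of that query, this part of $\Gamma$ is a graph. It solves (3) at level $\mu_j$ with a residual of at most $ch/w_Q$, because

$$
\|(C-\mu I)-(A-\mu_jI)\|\le4h .
$$

At the $t$-coordinate of $x_k$, its $y$-coordinate differs from that of $x_k$ by at most $4h/\kappa\le8h/w_Q$. By Gronwall's inequality over a distance of at most $10R$, it stays within $ch/w_Q$ of the solution from $x_k$. It follows that $|x_{k+1}-\hat z|\le ch/w_Q$.

This last constant does not involve $c_1$, so we can fix $c_1$ large enough that (8) holds. The condition $\langle v_k,v_{k+1}\rangle>0$ holds by the choice of orientation. The vertices $(x_k,v_k)$ therefore form a closed walk, and its polygon follows $\Gamma$ to within $ch$ on each edge.

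A closed walk lies in one strongly connected component, which proves statement 1. Errors do not accumulate along $\Gamma$, because each $x_k$ is chosen from $\Gamma$ itself.

*Vortex regions.* Every edge within a component lies on a closed walk. In each chart, apply Lemma 2(b) to the queries that generated such edges. Doing so for both signs gives a finite set $Z$ within Hausdorff distance $ch$ of the union of all the polygons.

Mark the grid cells within $c_2h$ of $Z$. By statement 1, the absolute constant $c_2$ can be chosen so that the marked cells cover every closed line of margin at least $1$. Let $V$ consist of the marked cells and the bounded components of their complement. Then $V$ contains these lines and their interiors, while $\partial V$ lies in the marked cells. This proves statement 3.

*Cost.* There are $O(\kappa\ell^2)$ charts, so the tables cost $O(\kappa N\log^3N)$. There are $O(\kappa\ell^2/h)$ sites and $O(\kappa/h)$ levels. This gives $O(\kappa^2N)$ vertices and queries, at a cost of $O(\log N)$ each.

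By (8), a vertex has $O(\kappa/w)$ outgoing edges, where $w=w(A(x)-\mu_jI)$. Fix a site $x$, and let $a_1<a_2$ be the eigenvalues of $A(x)$. The function $1/w$ is convex in $\mu$. Summing over the levels at which $x$ carries vertices, we get

$$
\sum_j\frac{h}{w(A(x)-\mu_jI)}\le\int_{a_1}^{a_2}\frac{d\mu}{2\sqrt{(\mu-a_1)(a_2-\mu)}}=\frac\pi2 .
$$

Each site thus has $O(\kappa/h)$ outgoing edges over all levels, and there are $O(\kappa^2N)$ edges in total.

Strongly connected components are found in time linear in the number of vertices and edges [18]. A cycle is found by following edges within a component until a vertex repeats. Lemma 2(b), the marking of cells and a flood fill from outside stay within the stated cost. ∎

### 3.4 Comparing computed and exact LCSs

**Proof of Theorem 2.** (a) Parametrize $p$ by arclength $s\in[0,L]$, starting at the prescribed point. With the orientation induced by the loop, $p'(s)=\eta_{\nu(s)}(p(s))$, where $|\nu(s)-\mu|\le\varepsilon$. The transverse field $n(s)=\Omega\eta_\mu(p(s))$ is periodic, and it is $1$-Lipschitz by Lemma 1.

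Fix $\nu$ with $|\nu-\mu|\le\varepsilon$. The curve $p+\zeta n$ is tangent to $\eta_\nu$ when the scalar function $\zeta(s)$ satisfies

$$
\zeta'=g(s,\zeta,\nu):=-\frac{\langle p'+\zeta n',\ \Omega\eta_\nu(p+\zeta n)\rangle}{\langle n,\ \Omega\eta_\nu(p+\zeta n)\rangle}.
$$

For $|\zeta|$ and $\varepsilon$ below an absolute constant, the denominator is at least $1/2$. There $g$ is measurable in $s$ and $c$-Lipschitz in $(\zeta,\nu)$. By Lemma 1, $g(s,0,\nu)$ has the sign of $\nu-\nu(s)$ and modulus at most $c\varepsilon$.

The solution with $\zeta(0)=0$ therefore satisfies $|\zeta|+|\zeta'|\le c\varepsilon e^{cL}$. Under the hypothesis, it exists on all of $[0,L]$. Comparison with the zero function gives $\zeta(L)\ge0$ for $\nu=\mu+\varepsilon$ and $\zeta(L)\le0$ for $\nu=\mu-\varepsilon$. By continuity, $\zeta(L)=0$ for some intermediate $\nu$.

For that $\nu$, the curve $p+\zeta n$ is closed. Its velocity is close to $p'$, and hence is a positive multiple of $\eta_\nu$. It traces the required closed line.

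(b) By Lemma 1, each $\eta_\nu$ with $\alpha<\nu<\beta$ points strictly to the left of the line of level $\alpha$, and strictly to the right of the line of level $\beta$. Both lines run counterclockwise. Hence these fields all point into $S$ along both boundary curves, or all point out of it. Reversing them if necessary, assume that they point inward.

At a point of $p$ in $S$, orient $p$ to agree with these fields. The agreement persists while $p$ remains in $S$. Thus $p$ immediately enters the interior if it starts on $\partial S$, and it cannot reach $\partial S$ from the interior. Being periodic, it lies entirely in the interior.

If $p$ were contractible, its lift to the universal cover of $S$ would contain a simple closed polygon. This polygon crosses the nonvanishing field $\eta_\alpha$ in the same sense everywhere. The field would then point everywhere into, or everywhere out of, a disc, and so would have a zero. This is a contradiction. ∎

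Part (b) shows that one cycle per component is enough to locate every hyperbolic limit cycle of (1). Let $C$ be smooth, and let $\Gamma$ be such a cycle, of level $\mu$ and margin at least $\delta$. On any cross-section, its return map $P(y,\nu)$ has $\partial_yP\ne1$, and $\partial_\nu P\neq0$ by Lemma 1. So $\Gamma$ continues to a family $\Gamma_\nu$ that moves with nonzero normal speed.

For a large constant $k$ and small $h$, the lines $\Gamma_{\mu\pm k\varepsilon}$ bound an annulus of width $O(h)$ that contains the polygon given by completeness. Any two edges of a component lie on a common closed walk. By (b), every cycle of this component winds around inside the annulus. In particular, the cycle returned in step 4 is within $O(h)$ of $\Gamma$, with a constant depending on $\Gamma$.

## 4 Examples

We give two analytic examples. The first proves the lower bound, and the second shows a vortex that a sweep over $\lambda$ misses. We return to the original units.

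### 4.1 Array of circular vortices

In polar coordinates about the center of $D$, let $F(r,\theta)=(r,\theta+\omega(r))$. Choose $\omega$ smooth, constant near $r=0$, zero for $r\ge0.4$, and with $r\omega'(r)=1$ on $[0.2,0.3]$. This is the time-one map of a steady incompressible flow on the plane. For $0.2\le r\le0.3$, in the polar frame,

$$
C=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad\lambda_{1,2}=\frac{3\mp\sqrt5}{2}.
$$

Every circle in this annulus is a closed line of level $1$. None of them is a limit cycle, but Theorem 1 covers them all.

**Proof of Theorem 3.** We use the standard adversary argument of information-based complexity [19], with a perturbation that keeps the flow incompressible.

Choose $K_0\ge3$ and $M_0$ so that the flow above satisfies (2) with the constants $K_0/2$ and $M_0/2$. Tile $D$ with $\lfloor K/K_0\rfloor^2$ scaled copies of it. The resulting flow satisfies (2) on the whole plane with $K/2$ and $M_0/2$. Its circles of level $1$ described above have margin at least $1/2$, and they cover an area of $0.05\pi$. Run the algorithm on this flow.

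Fix a smooth divergence-free vector field, supported in the open unit disc and equal to $(x_1,-x_2)$ near the origin. Let $\psi^s$ be its flow. For a small absolute constant $\vartheta$, put

$$
s=M_0\varepsilon,\qquad r_*=\frac{s}{\vartheta K},\qquad\varepsilon_0=\frac{\vartheta}{M_0}.
$$

Suppose that a point $x_0$ of a returned polygon has no evaluation point within distance $r_*$. Let $T$ be a unit tangent of the polygon at $x_0$, and let $U$ be the rotation taking $(1,0)$ to $T$. Define

$$
H(x)=x_0+r_*\,U\psi^s\big(U^T(x-x_0)/r_*\big).
$$

Then $F\circ H$ is again the flow map of a smooth incompressible flow, obtained by running two flows in succession. Its Cauchy–Green tensor is $\tilde C=\nabla H^T(C\circ H)\nabla H$.

We have $\|\nabla H-I\|\le c\vartheta$ and $\|\nabla^2H\|\le c\vartheta K$. Hence $\|\tilde C\|\le(1+c\vartheta)^2M_0/2$, and $\tilde C$ has Lipschitz constant at most $(1+c\vartheta)^3K/2+c\vartheta KM_0$. For small $\vartheta$, it satisfies (2).

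The two tensors agree at every evaluation point, so the algorithm returns the same polygon and level for both. However, $H(x_0)=x_0$ and $\nabla H(x_0)T=e^sT$. Since $\lambda_1=1/\lambda_2\ge2/M_0$,

$$
\langle T,\tilde C(x_0)T\rangle-\langle T,C(x_0)T\rangle\ge(e^{2s}-1)\frac{2}{M_0}\ge4\varepsilon .
$$

The polygon cannot be an $\varepsilon$-loop at the same level for both flows, which is a contradiction.

Every point of every returned polygon is therefore within $r_*$ of an evaluation point. The discs of radius $\rho+r_*$ about the evaluation points then cover all the circles. Their number is at least $0.05\,(\rho+r_*)^{-2}$. ∎

### 4.2 A deforming vortex

Let $\gamma$ be an ellipse of area $\pi$ and perimeter $2\pi\sqrt{1+b}$, with $0<b\le0.04$. Its outer parallel curve at distance $d$ has length $2\pi(\sqrt{1+b}+d)$. For $r>1$, let $F$ map the circle of radius $r$, at constant speed, onto the parallel curve with

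$$
d=\sqrt{r^2+b}-\sqrt{1+b}.
$$

With $T$ and $n$ the unit tangent and outer normal of the image curve,

$$
\nabla F\,e_\theta=\lambda(r)\,T,\qquad\nabla F\,e_r=\frac{n}{\lambda(r)}+\sigma T,\qquad\lambda(r)=\sqrt{1+\frac b{r^2}} .
$$

Thus $F$ preserves area. By sliding the images along themselves, we can make the shear $\sigma$ nonzero throughout $2\le r\le3$.

To realize $F$ as a flow map, deform the unit circle into $\gamma$ through ellipses of area $\pi$, and turn on the sliding gradually. Each material circle keeps its enclosed area $\pi r^2$. The velocity therefore has a stream function, which can be cut off away from the moving annulus to give an incompressible flow on the plane.

On the annulus $2\le r\le3$, we have $\det(C-\lambda(r)^2I)=-\lambda(r)^2\sigma^2<0$. So each circle is a closed line, with stretching factor $\lambda(r)\in(1,1.005)$.

The annulus contains no other closed line. Indeed, any closed line in it is tangent to a circle at its innermost point and at its outermost point. These two circles have the same stretching factor, and $\lambda(r)$ is strictly monotone, so they coincide.

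The sweeps in [4] use steps of $0.01$ or $0.02$ through $\lambda=1$. They find no closed line in this annulus, even with exact data, exact integration and a perfectly placed section. Solving for $\lambda$ at each seed avoids this particular failure once a section is known. Theorem 1, applied after scaling the annulus into $D$, recovers every circle to within $O(h)$ without one.

## 5 Conclusions

We have shown that all elliptic LCSs of a given margin can be detected from inexact grid data in nearly linear time. The error bounds do not depend on the length or stability of the curves. For fixed $M/\delta$, the cost is optimal up to a factor of $\log^3N$ among deterministic methods under assumption (2).

The proofs of Theorems 1 and 2 do not use the fact that $C$ comes from a flow map. After adding a multiple of the identity if necessary, they apply to any symmetric Lipschitz tensor field. This includes the tensors that define objective Eulerian vortices [20] and barriers to diffusive transport [21].

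The algorithm has not been implemented. Its constants were chosen to keep the proofs short, and we make no claim about its running time relative to [6] on present datasets. For very long loops outside the setting of Theorem 2, we guarantee nearly uniform stretching but not a nearby exact closed line. Hyperbolic and parabolic LCSs, and higher-order accuracy for smoother tensors, are not treated here.

## References

1. G. Haller, Lagrangian coherent structures, *Annu. Rev. Fluid Mech.* 47 (2015).
2. G. Haller and F. J. Beron-Vera, Coherent Lagrangian vortices: the black holes of turbulence, *J. Fluid Mech.* 731 (2013), R4.
3. F. Andrade-Canto and F. J. Beron-Vera, The material life cycle of Koobor, arXiv:2604.22926.
4. K. Onu, F. Huhn and G. Haller, LCS Tool: a computational platform for Lagrangian coherent structures, arXiv:1406.3527.
5. D. Karrasch, F. Huhn and G. Haller, Automated detection of coherent Lagrangian vortices in two-dimensional unsteady flows, arXiv:1404.3109.
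6. D. Karrasch and N. Schilling, Fast and robust computation of coherent Lagrangian vortices on very large two-dimensional domains, *SMAI J. Comput. Math.* 6 (2020).
7. M. Serra and G. Haller, Efficient computation of null geodesics with applications to coherent vortex detection, arXiv:1610.09504.
8. A. Hadjighasem and G. Haller, Level set formulation of two-dimensional Lagrangian vortex detection methods, arXiv:1610.01589.
9. G. Osipenko, *Dynamical Systems, Graphs, and Algorithms*, Springer, 2007.
10. W. D. Kalies, K. Mischaikow and R. C. A. M. VanderVorst, An algorithmic approach to chain recurrence, *Found. Comput. Math.* 5 (2005).
11. A. Szymczak, Stable Morse decompositions for piecewise constant vector fields on surfaces, *Comput. Graph. Forum* 30 (2011).
12. G. F. D. Duff, Limit-cycles and rotated vector fields, *Ann. of Math.* 57 (1953).
13. Global dynamics via multivector fields on Lefschetz complexes, arXiv:2612.08978.
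14. L. Ying and E. J. Candès, The phase flow method, *J. Comput. Phys.* 220 (2006).
15. M. Hlawatsch, F. Sadlo and D. Weiskopf, Hierarchical line integration, *IEEE Trans. Vis. Comput. Graph.* 17 (2011).
16. M. L. Brady, A fast discrete approximation algorithm for the Radon transform, *SIAM J. Comput.* 27 (1998).
17. A. Brandt and J. Dym, Fast calculation of multiple line integrals, *SIAM J. Sci. Comput.* 20 (1999).
18. R. Tarjan, Depth-first search and linear graph algorithms, *SIAM J. Comput.* 1 (1972).
19. J. F. Traub, G. W. Wasilkowski and H. Woźniakowski, *Information-Based Complexity*, Academic Press, 1988.
20. M. Serra and G. Haller, Objective Eulerian coherent structures, *Chaos* 26 (2016).
21. G. Haller, D. Karrasch and F. Kogelbauer, Material barriers to diffusive and stochastic transport, *Proc. Natl. Acad. Sci. USA* 115 (2018).
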